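# A short proof of the Campion–Kapulkin–Maehara theorem on comical sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that comical sets are the fibrant objects of a model structure that is monoidal for both Gray tensor products, and that triangulation is a strong monoidal left Quillen functor. We mark a simplex of the triangulation when all cubes in its Alexander–Whitney expansion are marked. This marking respects both Gray products exactly. A single pairing of the simplices of a cube then identifies its pre-complicial reflection with the usual triangulation and fills the open boxes in every dimension.

## 1. Introduction

The following is the main theorem of Campion, Kapulkin and Maehara [CKM]. Definitions are recalled in §2.

**Theorem.**

1. The lax and pseudo Gray tensor products $\otimes$ and $\circledast$ are biclosed monoidal structures on the category $\mathsf{cSet}^+$ of marked cubical sets.
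2. $\mathsf{cSet}^+$ has a model structure whose cofibrations are the monomorphisms and whose fibrant objects are the comical sets. It is monoidal for both products.
3. The triangulation functor $T\colon\mathsf{cSet}^+\to\mathsf{PreComp}$ is strong monoidal for both products.
4. $T$ is left Quillen.

**Previous proofs.** Most of the work in [CKM] is in parts 3 and 4.

For part 3, [CKM, §6] sets up a nested induction and applies it three times, to different products of cubes. Each application needs its own description of the marked simplices on both sides. Further pushout arguments handle the products of two marked cubes.

For part 4, [CKM, §7] reduces to dimension at most three, using part 3 and Verity's pushout-product theorem for complicial sets. It fills the three-dimensional box by a table of eight horns. The marking extensions need another induction.

Doherty, Kapulkin and Maehara [DKM] prove part 4 for a variant with fewer markings on the open boxes, and go on to obtain a Quillen equivalence. I know of no other proofs.

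**What is new.** The theorem is unchanged, and the proof is simplified in three ways.

- We construct a functor $S$ from marked cubical sets to marked simplicial sets that is strong monoidal for both products *before* any reflection is applied. This is read off from one formula (§4).
- One pairing lemma (§5) shows that $T$ is the reflection of $S$, which gives part 3. The same lemma gives part 4 in all dimensions (§6). Its support identity accounts for all markings created along the pairing. No table of horns and no complicial pushout-product theorem is needed.
- Open boxes and marking extensions are treated together, by means of *admissible* markings. One argument replaces the case analysis in part 2. In part 4, the marking extensions follow by two-out-of-three.

**Credit.** The marking of $(\Delta^1)^{\otimes n}$ was described by Verity [V3]. Splitting a step at its least coordinate is the basic move of [CKM, §6]. Our selections and their faces correspond to the complete substrings and linearizations of [DKM, §3], which also uses a pairing of simplices and a marking criterion of the type of Corollary 5.2. I claim no priority for these devices. A similar marking by supports occurs for nerves of orientals [M]. The re-pairing in §6 is Forman's cancellation of two critical cells [F].

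## 2. Definitions and background

### Cubical sets

The category $\square$ of posets $[1]^n$ is generated, under composition and cartesian product, by the two maps $[1]^0\to[1]$, the map $[1]\to[1]^0$, and $\min,\max\colon[1]^2\to[1]$. By the cubical identities, each of its maps is a composite of degeneracies and connections followed by a face inclusion [GM].

Cubical sets are presheaves on $\square$. Their geometric product $\otimes$ is Day convolution. We write the faces of $\square^n$, that is, its nondegenerate cubes, as words in $\{0,1,*\}^n$, with stars at the free coordinates. The product of two faces is their concatenation.

Let $|-|$ be ordinary triangulation, the cocontinuous functor sending $\square^n$ to the nerve of $[1]^n$. It is strong monoidal, $|X\otimes Y|\cong|X|\times|Y|$, because this holds on representables.

**Fact 2.1** (standard; cf. [DKLS]).

- (i) A monomorphism of cubical sets is obtained by attaching one cell $\partial\square^n\to\square^n$ for each nondegenerate cube outside its image.
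- (ii) The pushout-product of two boundary inclusions is a boundary inclusion, and that of two monomorphisms is a monomorphism. The nondegenerate cubes of $X\otimes Y$ are, uniquely, the $x\otimes y$ with $x$ and $y$ nondegenerate.
- (iii) If $K\subseteq\square^n$, then $|K|$ is the union in $|\square^n|$ of the nerves of the faces of $K$.

A *marked* cubical or simplicial set has a set of marked cells that contains all degenerate cells and no vertices. A cell of a colimit is marked when it is the image of a marked cell. Unless stated otherwise, $\square^n$, $\partial\square^n$ and $\Delta^n$ have the minimal marking. In $\widetilde\square^n$ the top face $*^n$ is also marked.

The objects $\square^n$ and $\widetilde\square^n$ are finitely presentable and form a strong generator, so $\mathsf{cSet}^+$ is locally presentable. Let $I$ consist of the boundary inclusions and the *markers* $\square^n\to\widetilde\square^n$. By Fact 2.1(i), the monomorphisms are exactly $\operatorname{cell}(I)$, the closure of $I$ under pushout and transfinite composition.

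Both Gray products are markings of the geometric product:

- $x\otimes y$ is marked in $X\otimes Y$ if $x$ or $y$ is marked;
- $x\otimes y$ is marked in $X\circledast Y$ if $x$ or $y$ is marked, or if both have positive dimension.

We write $\odot$ for either product and $\hat\odot$ for its pushout-product.

### Comical sets

Fix $1\le k\le n$ and $\varepsilon\in\{0,1\}$. The *lid* is the face $\ell=*^{k-1}\varepsilon\,*^{n-k}$. Call a word $w$ *comical* if $w_k=*$ and no letter adjacent to position $k$ is $\varepsilon$.

Call a marking $Q$ of $\square^n$ *admissible* for $(k,\varepsilon)$ if:

- all comical words are marked, and
- if the lid is marked, then all $(n-1)$-dimensional faces are marked.

Let $\sqcap Q\subset Q$ consist of all faces except the top face and the lid, with the induced marking. Let $Q^-$ be $Q$ with the lid unmarked.

Let $J$ consist of the following maps, for all $n,k,\varepsilon$.

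- The *comical open box inclusions* $\sqcap Q\to Q$, where the marked faces of $Q$ are the comical words.
- The *elementary comical marking extensions* $Q^-\to Q$, where $n\ge2$ and the marked faces of $Q$ are the comical words and the $(n-1)$-dimensional faces.

In both cases $Q$ is admissible. A *comical set* is an object with the right lifting property against $J$.

### Complicial sets

Write $d_jz$ for the $j$-th face of a simplex $z$, and $z[p,q]$ for its face on the vertices $p,\dots,q$. An $n$-simplex of a marked simplicial set is *$k$-complicial* if all its faces containing the vertices $\{k-1,k,k+1\}\cap[n]$ are marked, itself included. Conditions on $d_{k\pm1}z$ refer only to those faces that exist.

A *complicial horn inclusion* is the inclusion of the $k$-th horn, with the induced marking, into the universal $k$-complicial simplex. An *elementary complicial marking extension* is a universal instance of the following rule, for $n\ge 2$:

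> **(P)** If an $n$-simplex $z$ is $k$-complicial and $d_{k\pm1}z$ are marked, then $d_kz$ is marked.

$\mathsf{PreComp}\subset\mathsf{sSet}^+$ consists of the marked simplicial sets satisfying (P). Its reflector $L$ closes a marking under (P).

On $\mathsf{sSet}^+$, the product $\circledast$ is the cartesian product. The product $A\otimes B$ has the same underlying simplicial set. An $r$-simplex $(\alpha,\beta)$ of $A\otimes B$ is marked if, for every *cut* $0\le p\le r$, either $\alpha[0,p]$ or $\beta[p,r]$ is marked. Both products are associative.

**Fact 2.2** (Verity; cf. [V1, Theorem 148]). $L(A\odot B)=L(LA\odot LB)$.

This fact is what makes $L(A\odot B)$ a monoidal structure on $\mathsf{PreComp}$, and it says that $L$ is strong monoidal. Facts 2.1 and 2.2 are background for [CKM] as well. The appendix proves both, so that nothing from [CKM] is assumed.

Put $C^n=(\Delta^1)^{\otimes n}$. For $n\ge1$, let $\widetilde C^n$ be $C^n$ with all $n$-simplices marked. The functor $T$ is the extension by colimits of $\square^n\mapsto LC^n$ and $\widetilde\square^n\mapsto L\widetilde C^n$. (In [CKM] it is checked that $L$ changes nothing here. We do not need this.) Explicitly, $TX$ is $|X|$ with the least marking that satisfies (P) and makes each $n$-cube $x$ induce a map $|x|\colon C^n\to TX$, which extends to $\widetilde C^n$ if $x$ is marked.

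### Quoted results

The proof of the Theorem uses three results on model categories. All three are also used in [CKM].

**(Q1)** (Cisinski–Olschok theory [O], in the form of [DKM, Theorem 1.2].) Consider a locally presentable, biclosed monoidal category whose unit $1$ is terminal and in which all maps $\varnothing\to X$ are monic. Let $I$ and $J$ be sets of monomorphisms such that:

- $\operatorname{cell}(I)$ is the class of all monomorphisms;
- some monomorphism out of $1\sqcup1$ has both components in $\operatorname{cell}(J)$;
- $I\hat\odot I\subseteq\operatorname{cell}(I)$, and $I\hat\odot J$ and $J\hat\odot I$ lie in $\operatorname{cell}(J)$.

Then there is a unique model structure whose cofibrations are the monomorphisms and in which a map with fibrant codomain is a fibration exactly when it lifts against $J$. It is combinatorial, left proper and monoidal.

**(Q2)** (Verity [V2, Theorem 100].) $\mathsf{sSet}^+$ carries the complicial model structure. Its cofibrations are the monomorphisms. The complicial horn inclusions and elementary complicial marking extensions are trivial cofibrations, and they detect the fibrant objects.

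**(Q3)** ([JT, Lemma 7.14 and Proposition 7.15].) A cofibration is trivial if it lifts against all fibrations between fibrant objects. Hence an adjunction is Quillen if the left adjoint preserves cofibrations and the right adjoint preserves fibrations between fibrant objects.

The model structure on $\mathsf{PreComp}$ is the restriction of (Q2). The factorizations restrict because a fibration with codomain in $\mathsf{PreComp}$ has its domain there too. The inclusion into $\mathsf{sSet}^+$ preserves fibrations and trivial fibrations, so $L$ is left Quillen.

## 3. The Gray products and the model structure

**Proof of part 1.** The rule for marking $x\otimes y$ remains valid when $x$ or $y$ is degenerate, so $\odot$ is a functor. In either bracketing, $x\otimes y\otimes z$ is marked exactly when some factor is marked or, in the pseudo case, at least two factors have positive dimension. Thus the associativity isomorphism of the geometric product respects markings. So do the unit isomorphisms, and coherence is inherited.

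The map $\operatorname{colim}(X_i\odot Y)\to(\operatorname{colim}X_i)\odot Y$ is bijective on cubes. Each marked cube $x\otimes y$ of its codomain comes from a marked cube: lift $x$ to some $X_i$, choosing a marked lift if $x$ is marked. So the map is invertible. The same holds in the other variable, and the adjoint functor theorem gives both internal homs. ∎

If $Q$ is admissible, then $\sqcap Q\to Q^-$ is a pushout of a comical open box inclusion. Also, $Q^-\to Q$ is an identity or a pushout of an elementary comical marking extension. Therefore
$$\sqcap Q\to Q\quad\text{and}\quad Q^-\to Q\quad\text{lie in }\operatorname{cell}(J).\tag{1}$$

**Proof of part 2.** We apply (Q1). The endpoints of $\widetilde\square^1$ are the one-dimensional open box inclusions, and $I\hat\odot I$ consists of monomorphisms by Fact 2.1.

It remains to consider $j\colon K\to Q$ in $J$ and $i\colon P\to P'$ in $I$, of dimensions $n$ and $m$. Then $D=Q\odot P'$ is a marking of $\square^{n+m}$.

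We claim that $D$ is admissible for the same $(k,\varepsilon)$ as $Q$. If a word $uw$, with $u$ of length $n$, is comical, then $u$ is comical, so $uw$ is marked. Now suppose that the lid $\ell\,*^m$ is marked. Each codimension-one face $u$ of $Q$ has the same dimension as $\ell$ and is marked if $\ell$ is. Hence $u\,*^m$ is marked. The remaining codimension-one faces of $D$ have the form $*^nw$, and are marked because $*^n$ is. This proves the claim.

The domain of $j\hat\odot i$ is $K\odot P'\cup Q\odot P$. A face $uw$ of $\sqcap D$ has $u\in\sqcap Q$ or $w\ne*^m$. So the domain contains $\sqcap D$, with its marking.

If $j$ is an open box inclusion and $i$ is a boundary inclusion, the domain equals $\sqcap D$. Otherwise it contains the top face as a marked cube, so it equals $D^-$ or $D$. By (1), $j\hat\odot i\in\operatorname{cell}(J)$. The same argument applies to $i\hat\odot j$, with $m+k$ in place of $k$.

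Thus (Q1) applies to both products. By its uniqueness clause, the two model structures coincide. ∎

## 4. A strong monoidal triangulation

Let $\phi=(v_0\le\dots\le v_r)$ be a simplex of $|\square^n|$. Its *steps* are the disjoint sets
$$E_t=\{i: v_{t-1}(i)<v_t(i)\},\qquad 1\le t\le r.$$
A *selection* is a sequence $i_1<\dots<i_r$ with $i_t\in E_t$. Put $i_0=0$ and $i_{r+1}=n+1$.

The *face of a selection* is the word that has stars at $i_1,\dots,i_r$ and agrees with $v_t$ strictly between positions $i_t$ and $i_{t+1}$, for $0\le t\le r$. The *support* $\operatorname{supp}\phi$ is the set of these faces. They are the nonzero terms in the Alexander–Whitney expansion of $\phi$.

A vertex is its own support, and a degenerate simplex has empty support. The support of an edge is the path from $v_0$ to $v_1$ that changes the coordinates one at a time, in decreasing order. For example, the diagonal of the square has support $\{0*,\,*1\}$.

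Let $(\phi,\psi)$ be an $r$-simplex of $|\square^m|\times|\square^n|$. Sorting its selections by the number $p$ of entries that are at most $m$ gives
$$\operatorname{supp}(\phi,\psi)=\bigcup_{p=0}^r\ \{\,u\otimes w:\ u\in\operatorname{supp}\phi[0,p],\ w\in\operatorname{supp}\psi[p,r]\,\}.\tag{2}$$

**Lemma 4.1.** For a map $f$ in $\square$, the set $\operatorname{supp}(f\phi)$ consists of the nondegenerate cubes among the $fw$ with $w\in\operatorname{supp}\phi$.

*Proof.* The maps with this property are closed under composition. By (2), they are also closed under products. So we may assume that $f$ has codomain $[1]^0$ or $[1]$.

The case $r=0$ is trivial. Both sets are empty if $r$ exceeds the dimension of the codomain. In the remaining case $\phi$ is an edge, and $f$ takes its support to a directed path in $[1]$ from $fv_0$ to $fv_1$. This path uses the nondegenerate edge exactly when $fv_0\ne fv_1$. ∎

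Now let $X$ be a marked cubical set. Write a simplex of $|X|$ as $\xi=|x|(\phi)$, with $x$ a cube of $X$, and put
$$\operatorname{supp}\xi=\{xw:\ w\in\operatorname{supp}\phi,\ xw\text{ nondegenerate}\}.$$
By Lemma 4.1, this does not depend on the choice of $(x,\phi)$.

**Definition.** $SX$ is the simplicial set $|X|$, with a simplex marked when all cubes in its support are marked.

For $f\colon X\to Y$ we have $\operatorname{supp}(|f|\xi)\subseteq f(\operatorname{supp}\xi)$. So $S$ is a functor $\mathsf{cSet}^+\to\mathsf{sSet}^+$.

**Proposition 4.2.** The isomorphism $|X\otimes Y|\cong|X|\times|Y|$ identifies $S(X\odot Y)$ with $SX\odot SY$. Hence $S$ is strong monoidal for both products.

*Proof.* By Fact 2.1(ii), formula (2) holds for every $r$-simplex $(\xi,\eta)$ of $|X|\times|Y|$.

In the lax case, the $p$-th term of (2) consists of marked cubes exactly when one of its two factor sets does. This says that $\xi[0,p]$ or $\eta[p,r]$ is marked. Requiring it for all $p$ is the definition of $SX\otimes SY$.

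In the pseudo case, the terms with $0<p<r$ always consist of marked cubes. The terms with $p=r$ and $p=0$ do so exactly when $\xi$ and $\eta$, respectively, are marked. This is the definition of $SX\circledast SY$.

Finally, $S\square^0=\Delta^0$, and coherence is inherited from $|-|$. ∎

Since $S\square^1=\Delta^1$, we get $S\square^n=C^n$. Thus **a simplex of $C^n$ is marked exactly when it has no selection**. It follows also that $S\widetilde\square^n=\widetilde C^n$. In particular, maps between the objects $\square^n$ and $\widetilde\square^n$ induce maps between the $C^n$ and $\widetilde C^n$. So $T$ has the usual right adjoint $U$: an $n$-cube of $UZ$ is a map $C^n\to Z$, marked if it extends to $\widetilde C^n$.

## 5. The pairing

The *carrier* of a nondegenerate simplex of $|\square^n|$ is the smallest face containing it. The simplices with a given carrier correspond to the ordered partitions $E_1|\cdots|E_r$ of its star positions into nonempty steps. For $0<j<r$, the operator $d_j$ merges $E_j$ and $E_{j+1}$. The operators $d_0$ and $d_r$ delete the first and last step.

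Each face $w$ carries one *principal* simplex $\iota_w$, whose steps are singletons in increasing order. We have $\operatorname{supp}\iota_w=\{w\}$. We now pair off all other nondegenerate simplices.

Let $\phi=E_1|\cdots|E_r$ be non-principal. Let $m\ge0$ be maximal such that each of $E_1,\dots,E_m$ is a singleton smaller than all elements of later steps. The *pivot* of $\phi$ is
$$a=\min(E_{m+1}\cup\dots\cup E_r).$$
By maximality, $E_{m+1}\ne\{a\}$. Call $\phi$ *upper* if $\{a\}$ is a step, and *lower* otherwise.

For a lower simplex $\phi$ with $a\in E_p$, define a simplex with the same carrier by
$$\phi^+=E_1|\cdots|E_{p-1}\,|\,E_p\setminus\{a\}\,|\,\{a\}\,|\,E_{p+1}|\cdots|E_r .$$
It is upper, with the same $m$ and $a$, and $d_p\phi^+=\phi$. The map $\phi\mapsto\phi^+$ is a bijection from lower to upper simplices. Its inverse merges $\{a\}$ with the preceding step. We call $(\phi,\phi^+)$ a *pair*. For example, the only pair in the square consists of the diagonal and the triangle $\{2\}|\{1\}$.

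Let $h(\phi)$ be the number of stars in the carrier, plus the number of pairs of star positions $i<j$ with $i$ in an earlier step than $j$. Then $h(\phi^+)=h(\phi)$, and passing to a face never increases $h$. The *height* of the pair $(\phi,\phi^+)$ is $\dim\phi+h(\phi)$.

**Lemma 5.1 (pairing lemma).** Let $\phi$ be lower, with pivot $a\in E_p$.

- (a) $\phi^+$ is $p$-complicial in $C^n$.
- (b) $\operatorname{supp}\phi=\operatorname{supp}(d_{p-1}\phi^+)\cup\operatorname{supp}(d_{p+1}\phi^+)$.
- (c) For $j\ne p$, the face $d_j\phi^+$ is principal or belongs to a pair of smaller height.

*Proof.* (a) A face containing the vertices $p-1,p,p+1$ has the consecutive steps $E_p\setminus\{a\}$ and $\{a\}$. Since $a=\min E_p$, it has no selection.

(b) Write $\phi=(v_0,\dots,v_r)$, and let $u$ be the extra vertex of $\phi^+$.

The face $d_{p-1}\phi^+$ is $\phi$ with $v_{p-1}$ replaced by $u$. Its $p$-th step is $\{a\}$. The elements added to the preceding step, if there is one, exceed $a$ and so cannot be selected. Its selections are therefore the selections of $\phi$ with $i_p=a$. They give the same faces, because $u$ and $v_{p-1}$ agree at positions below $a$.

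The face $d_{p+1}\phi^+$ is $\phi$ with $v_p$ replaced by $u$. Its $p$-th step is $E_p\setminus\{a\}$, so $a$ cannot be selected from a following step. Its selections are therefore the selections of $\phi$ with $i_p>a$. They give the same faces, because $u$ and $v_p$ agree at positions above $a$.

(c) Put $\psi=d_j\phi^+$. Then $\dim\psi=r$ and $h(\psi)\le h(\phi)$. It suffices to show that $\psi$ is upper or that $h(\psi)<h(\phi)$.

- If $j=0$ or $j=r+1$, a step is deleted, so $h$ drops.
- If $1\le j\le m$ or $j=p+1\le r$, a singleton is merged with a following step of larger elements, so $h$ drops.
- Otherwise the merge involves neither the first $m$ steps nor $\{a\}$. Then $m$ and $a$ are unchanged, and $\psi$ is upper. ∎

**Corollary 5.2.** Let $f\colon C^n\to Z$ be a map with $Z\in\mathsf{PreComp}$, and let $\phi$ be a simplex of $C^n$. If $f(\iota_w)$ is marked for all $w\in\operatorname{supp}\phi$, then $f(\phi)$ is marked.

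*Proof.* For principal $\phi$ this is the hypothesis. Degenerate and upper simplices are already marked in $C^n$. For lower $\phi$, use induction on height. By (b), the faces $d_{p\pm1}\phi^+$ satisfy the hypothesis. By (c) and induction, their images are marked. By (a), rule (P) applies to $f(\phi^+)$ and marks $f(\phi)$. ∎

**Proposition 5.3.** $T=LS$.

*Proof.* The markings that generate $TX$ come from $S\square^n$ and $S\widetilde\square^n$. They are marked in $SX$ because $S$ is a functor.

Conversely, let the $r$-simplex $|x|(\phi)$ be marked in $SX$. For $w\in\operatorname{supp}\phi$ the cube $xw$ is marked, so $|x|(\iota_w)=|xw|(\iota_{*^r})$ is marked in $TX$. By Corollary 5.2, so is $|x|(\phi)$. ∎

**Proof of part 3.** $T=LS$ is a composite of strong monoidal functors, by Proposition 4.2 and Fact 2.2. ∎

## 6. Filling open boxes

**Proposition 6.1.** For every admissible $Q$, the inclusion $S(\sqcap Q)\to SQ$ is a finite composite of pushouts of complicial horn inclusions and elementary complicial marking extensions.

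*Proof.* Consider the symmetry that reverses the order of the coordinates, exchanges $0$ and $1$, and reverses the vertex order of simplices. It preserves supports and replaces $(k,\varepsilon)$ by $(n+1-k,1-\varepsilon)$. It also preserves the two complicial families. So we may assume $\varepsilon=0$.

Give all simplicial subsets of $SQ$ the induced marking. By Fact 2.1(iii), $S(\sqcap Q)$ is such a subset. The nondegenerate simplices outside it are those carried by the top face or the lid.

We use the following move. Suppose that $z$ is nondegenerate and $p$-complicial, and that a subset contains every $d_jz$ except $d_pz$. Suppose also that
$$\text{if }d_pz\text{ is marked, then so are }d_{p\pm1}z.\tag{3}$$
Then adjoining $z$ and $d_pz$ is a pushout of a complicial horn inclusion, followed by a pushout of a marking extension if $d_pz$ is marked.

For $k\le j\le n$, let $s_j$ be the $n$-simplex with singleton steps in which $k$ comes $j$-th and the other coordinates come in increasing order. Put $t_j=d_js_j$. For $j<n$, the simplex $t_j$ is lower, with pivot $k$ in the step $\{k,j+1\}$. Thus
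$$s_k=\iota_{*^n},\qquad s_{j+1}=t_j^+\quad(k\le j<n),\qquad t_n=\iota_\ell .\tag{4}$$
Each $s_j$ is maximal. The only nondegenerate simplices properly containing $t_j$ are $s_j$ and, if $j<n$, $s_{j+1}$. So deleting all the $s_j$ and $t_j$, with their degeneracies, leaves a simplicial subset $R\supseteq S(\sqcap Q)$.

*From $S(\sqcap Q)$ to $R$.* By (4), we have deleted the two principal simplices outside the box, together with some complete pairs. So the nondegenerate simplices of $R$ outside the box form a union of pairs. Adjoin these pairs in order of height.

When we reach $(\phi,\phi^+)$, the faces $d_j\phi^+$ other than $\phi$ lie in $R$. By Lemma 5.1(c), they are already present. Lemma 5.1(a) says that $\phi^+$ is $p$-complicial, and Lemma 5.1(b) gives (3). So the move applies.

*From $R$ to $SQ$.* Adjoin $s_j$ and $t_j=d_js_j$ for $j=k,\dots,n$, in that order. At each stage the other codimension-one faces of $s_j$ are present.

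To see that $s_j$ is $j$-complicial, let $\psi$ be a face containing the vertices $\{j-1,j,j+1\}\cap[n]$, and let $w\in\operatorname{supp}\psi$.

- Since $\{k\}$ is a step of $\psi$, we have $w_k=*$.
- If $k>1$ and $w_{k-1}\ne*$, then $w_{k-1}$ is read from vertex $j-1$ of $s_j$. It therefore equals $1$.
- If $k<n$ and $w_{k+1}\ne*$, then $j>k$, since otherwise $\{k+1\}$ would be a step of $\psi$. The letter $w_{k+1}$ is read from vertex $j$ of $s_j$. It therefore equals $1$.

So $w$ is comical, and $\psi$ is marked.

Finally, selecting all coordinates except $k$ shows that $\ell\in\operatorname{supp}t_j$. So if $t_j$ is marked, the lid is marked. By admissibility, all $(n-1)$-simplices of $SQ$ are then marked. This gives (3). ∎

**Proof of part 4.** The underlying simplicial map of $Tf$ is $|f|$. So $T$ preserves monomorphisms, by Fact 2.1(i) and (iii).

Since $T=LS$ and $L$ is left Quillen, Proposition 6.1 shows that $T(\sqcap Q)\to TQ$ is a trivial cofibration for every admissible $Q$. The marking $Q^-$ is also admissible, and it has the same open box. By two-out-of-three, $TQ^-\to TQ$ is a trivial cofibration too.

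Thus $T$ sends $J$ to trivial cofibrations. By adjunction and (Q1), $U$ preserves fibrant objects and the fibrations between them. Now apply (Q3). ∎

This completes the proof of the Theorem.

## 7. The saturated and $d$-trivial variants

These variants in [CKM] follow in the same way as there. We include the deduction for completeness.

Let $\mathcal E$ be a set of *entire* maps, meaning maps that are bijective on cubes. Enlarge $J$ by the entire maps $b\,\hat\otimes\,e\,\hat\otimes\,b'$, where $e\in\mathcal E$ and $b,b'$ are boundary inclusions. The hypotheses of (Q1) still hold for both products, by the following observations and their mirror images. Here $e$ is any entire map and $i\in I$.

- Boundary inclusions are closed under $\hat\otimes$.
- If $i$ is a marker, then $e\hat\otimes i$ is invertible, because a marked product has a marked factor.
- The map $e\hat\circledast i$ is a pushout of $e\hat\otimes i$, because the same additional cubes are marked in the domain and the codomain.

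The domain of a *basic Rezk map* consists of two marked squares glued along an edge $g$. The first has a boundary path $(f,g)$ and the second a boundary path $(g,h)$. In each square the other boundary path consists of marked edges. The map marks $f$, $g$ and $h$.

Take $\mathcal E$ to be the four basic Rezk maps, the markers of dimension greater than $d$, or both. This gives the saturated, $d$-trivial, and saturated $d$-trivial comical model structures, each monoidal for both products. (If $e$ is a marker, then $b\hat\otimes e\hat\otimes b'$ is a pushout of a marker of at least the same dimension.)

The corresponding complicial model structures are localizations of (Q2). In each of them, the lax pushout-product of a trivial cofibration and a cofibration, in either order, is trivial [ORV]; see also [DKM, §1.2]. By part 3, to see that $T$ is left Quillen it therefore suffices to show that $Te$ is trivial for $e\in\mathcal E$.

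If $e$ is a marker, $Te$ is the reflection of a pushout of the simplicial marker of the same dimension.

If $e$ is a basic Rezk map, $Te$ is an epimorphism. By (Q3), it suffices to show that any map from its domain to a saturated complicial set $Z$ sends $f,g,h$ to marked edges. All four triangles are marked, so (P) marks both diagonals. We obtain marked triangles $012$ and $123$ in $Z$, with consecutive edges $f,g,h$ and with $02$ and $13$ marked.

Fill an inner horn to get a marked triangle $023$. Then fill the $2$-complicial horn to get $0123$, whose face $013$ is marked by (P). Saturation says that a marked tetrahedron with marked triangles and marked edges $02$ and $13$ has all its edges marked. So $f,g,h$ are marked. ∎

## Appendix. Proofs of the two background facts

**Proof of Fact 2.1.** Let $p\colon[1]^n\to[1]^m$ be a composite of degeneracies and connections. Its components $p_j$ are monotone and nonconstant. The sets $V_j$ of variables on which they depend satisfy $V_1<\dots<V_m$.

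A section of $p$ amounts to a choice, for each $j$, of an edge of $[1]^{V_j}$ on which $p_j$ is nonconstant, together with values for the unused variables. So sections exist. They determine each $V_j$ and the edges on which $p_j$ changes value. Hence they determine $p$.

Suppose that $yp=y'p'$, with $y,y'$ nondegenerate and $p,p'$ as above. For any section $s$ of $p$ we have $y=y'p's$, so $p's$ is a face inclusion. By symmetry $\dim y=\dim y'$. Hence $p's=\mathrm{id}$ and $y=y'$. By symmetry again, $p$ and $p'$ have the same sections, so $p=p'$. Every cube is thus uniquely of the form $yp$, and the skeletal filtration gives (i).

Every cube of $\square^n$, and every simplex of $|\square^n|$, lies in a smallest face. So in either setting a union of faces is the colimit of the faces it contains. This gives (iii).

It also shows that, for $K\subseteq\square^m$ and $K'\subseteq\square^n$, the product $K\otimes K'$ is the union of the faces $uw$ with $u\in K$ and $w\in K'$. Thus boundary inclusions are closed under pushout-product. By (i) and cocontinuity, a pushout-product of monomorphisms attaches one cell $x\otimes y$ for each pair of cells. Each cell contributes exactly one nondegenerate cube. This gives (ii). ∎

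**Proof of Fact 2.2.** The only earlier result we need is Corollary 5.2, whose proof did not use Fact 2.2.

Both products commute with increasing unions of markings, and reversing the vertex order exchanges the two factors. So let $A'$ be obtained from $A$ by one application of (P), to a $k$-complicial $n$-simplex $z$. It suffices to show that the marked simplices of $A'\odot B$ are marked in $Z=L(A\odot B)$.

*The pseudo product.* A new marked simplex has the form $(d_kz,b)$ with $b$ marked. Repeat vertex $\min(k,n-1)$ of $b$ to get a degenerate simplex $b'$. Then $b'$ is $k$-complicial, $d_kb'=b$, and each $d_jb'$ is $b$ or degenerate. Apply (P) to $(z,b')$.

*The lax product.* For $a\in A_p$ and $b\in B_q$, let $a\cdot b$ be the image under $a\times b$ of the chain
$$(0,0),\dots,(p,0),(p,1),\dots,(p,q).$$
It is marked in $A\otimes B$ if $a$ or $b$ is marked, since every cut other than $p$ has a degenerate part.

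Counting the leading $1$'s of a vertex defines a map $c\colon C^r\to\Delta^r$. It preserves markings: if $c(v_0)<c(v_1)<\cdots$, then $i_t=c(v_{t-1})+1$ is a selection. It sends $\iota=\iota_{*^r}$ to the top simplex.

Given an $r$-simplex $(\alpha,\beta)$, apply Corollary 5.2 to $\alpha c\otimes\beta c\colon C^{2r}\to Z$ and the simplex $(\iota,\iota)$. By (2), it shows that $(\alpha,\beta)$ is marked in $Z$ if all the simplices $\alpha[0,p]\cdot\beta[p,r]$ are. It therefore remains to show that $(d_kz)\cdot b$ is marked in $Z$ for each $b\in B_q$.

Regard chains in $[n]\times[q]$ as simplices of $A\otimes B$, by means of $z\times b$. We use one observation:

> A chain is marked if, for some $j$, it contains $(i,j)$ for all $i\in\{k-1,k,k+1\}\cap[n]$.

Indeed, a cut before the last of these vertices has a degenerate $B$-part. Every other cut has a marked $A$-part.

Suppose $k<n$. By the observation, $z\cdot b$ is $k$-complicial. For $i=k\pm1$, the face $d_i(z\cdot b)$ is marked. Its cuts before $n-1$ have degenerate $B$-part, its cut at $n-1$ has $A$-part $d_iz$, and its later cuts have $A$-part equal to $z$ or degenerate. So (P) marks $d_k(z\cdot b)=(d_kz)\cdot b$.

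Suppose $k=n$. For $0\le j\le q$, let $\sigma_j$ be the maximal chain
$$(0,0),\dots,(n-1,0),\dots,(n-1,j),(n,j),\dots,(n,q).$$
By the observation, $\sigma_j$ is $(n+j)$-complicial, and $d_{n+j+1}\sigma_j$ is marked if it exists. So $d_{n+j}\sigma_j$ is marked in $Z$ whenever $d_{n+j-1}\sigma_j$ is. Now $d_{n-1}\sigma_0=(d_{n-1}z)\cdot b$ is marked, and $d_{n+j}\sigma_j=d_{n+j}\sigma_{j+1}$ for $j<q$. By induction, $d_{n+q}\sigma_q=(d_nz)\cdot b$ is marked in $Z$. ∎
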